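\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}

\begin{document}
\title[Half-Factorial Orders and Intermediate Rings]{Half-Factorial Orders with Intermediate Rings That Are Not Half-Factorial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Half-factorial, orders, overrings, elasticity}
\subjclass[2020]{Primary: 13F15, 13A05, 11R27}

\begin{abstract}
A standing conjecture asserts that every ring between a half-factorial order and its ring of integers is half-factorial. We prove that the conjecture is true in number fields of degree at most $6$ and false in degree $7$. It holds for a given order exactly when no fourth power of a prime ideal divides the conductor. We also show that every overring of a half-factorial order has elasticity at most $3$, and that infinitely many half-factorial orders have an intermediate ring attaining this bound.
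\end{abstract}

\maketitle

\section{Introduction}

An atomic domain is a half-factorial domain (HFD) if any two factorizations of the same element into irreducibles have the same length. The distance of an atomic domain $S$ from this condition is measured by its elasticity
\[
\rho(S)=\sup\{n/m \mid \alpha_1\cdots\alpha_n=\beta_1\cdots\beta_m \text{ with all } \alpha_i,\beta_j\in\text{Irr}(S)\},
\]
which equals $1$ precisely for HFDs. The subject goes back to Carlitz \cite{Ca}, who proved that the ring of integers $D$ of a number field is an HFD if and only if $|\text{Cl}(D)|\leq 2$.

For orders $R\subseteq D$ the picture took much longer to emerge. Half-factoriality was characterized by Halter-Koch for quadratic orders \cite{HK}, by Kainrath for local orders \cite{Ka}, and by Geroldinger, Kainrath, and Reinhart for seminormal orders \cite{GKR}. The general characterization is due to Rago \cite{Ra}. Among other things, it says that no prime occurs with exponent greater than $4$ in the conductor $I=(R:D)$ of an HFD order.

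It is natural to ask whether the property passes to larger rings. Coykendall \cite{Co} showed that it passes from $R$ to $D$, while Rago \cite{Ra} showed that it can be lost in a localization. For the intermediate rings $R\subseteq T\subseteq D$, the standing conjecture has been that $T$ is an HFD whenever $R$ is (see \cite[Section 6]{GKR}). The squeeze theorem of Boynton, Coykendall, Moles, and Morrow \cite{BCMM} confirms this when $I$ is a radical ideal. More recently, Kettinger and Moles \cite[Section 5]{KM} discussed the conjecture and noted an earlier suggestion that a counterexample should exist. They also settled a special case of the broader question of whether $\rho(T)\leq\rho(R)$ for all orders $R\subseteq T$ in a number field. In this paper we disprove the conjecture, and so answer the broader question in the negative. We also find the exact range of the squeeze theorem.

In the second section we show that every overring of an HFD order has elasticity at most $3$. If $t$ is the number of primes $P$ with $P^4\mid I$, then the largest elasticity of an intermediate ring is $1+\min\{t,2\}$ (Theorem \ref{squeeze}). Thus all intermediate rings are HFDs if and only if $t=0$. We prove that $t=0$ always holds in fields of degree at most $6$ and in Galois fields of degree at most $11$.

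The criterion $t=0$ follows without much difficulty from Rago's theorem, and the main problem is whether $t$ can be positive. In the third section we construct the necessary local rings, and in the fourth we realize them in fields of class number $2$. This gives counterexamples in a Galois field of degree $12$ (Theorem \ref{twelve}) and in a field of degree $7$ (Theorem \ref{seven}). It also gives infinitely many HFD orders having an intermediate ring of elasticity $3$ (Theorem \ref{three}). Hence all three bounds above are best possible. None of these results depends on an unproved hypothesis.

\section{Elasticity of Overrings}

Throughout, $K$ is a number field with ring of integers $D$, and $R$ is an order with conductor $I=(R:D)$. Prime ideals are nonzero, overrings are different from $K$, and $v_P$ is the valuation at a prime $P$ of $D$. For a subring $S\subseteq D_P$ we write $S_P$ for its localization at $S\cap PD_P$. The units of $S_P$ are its elements of valuation $0$. We will use the following characterization repeatedly.

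\begin{thm}[{Rago \cite[Theorem 1.1]{Ra}}]\label{rago}
The order $R$ is an HFD if and only if the following conditions hold.
\begin{enumerate}
\item $|\text{Cl}(D)|\leq 2$.
\item $D=RU(D)$.
\item For each prime $P\mid I$, we have $v_P(I)\leq 4$ and every irreducible of $R_P$ has valuation $1$ or $2$. If $P$ is principal, then $v_P(I)\leq 2$ and every irreducible of $R_P$ has valuation $1$.
\end{enumerate}
\end{thm}

For the rest of this section $R$ is an HFD. Condition (2) gives $D_P=(R\setminus P)^{-1}D$, and so $(R_P:D_P)=ID_P$. Let $S$ be an overring of $R$ with integral closure $\overline S$, and let $\mathcal P$ be the set of primes $P$ with $S\subseteq D_P$. By the Krull--Akizuki theorem, $S$ and its localizations are Noetherian, and hence atomic.

\begin{lem}\label{basic}
With this notation, the following statements hold.
\begin{enumerate}
\item $\overline S$ is a Dedekind domain of class number at most $2$, and its primes are the $P\overline S$ with $P\in\mathcal P$. Moreover $S=\bigcap_{P\in\mathcal P}S_P$, $\overline S=SU(D)$, and $U(\overline S)/U(S)$ is finite.
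\item For $P\in\mathcal P$, every irreducible of $S_P$ has valuation at most $3$. This valuation is at most $2$ if $P^4\nmid I$, and it is $1$ if $P$ is principal.
\item Let $0\neq a_P\in S_P$ be given for all $P\in\mathcal P$, with almost all $a_P$ units. If $\prod (P\overline S)^{v_P(a_P)}$ is principal, then some $a\in S$ is associated to $a_P$ in $S_P$ for every $P\in\mathcal P$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\text{Cl}(D)$ is finite, the ring generated by $S$ and $D$ is a localization $N^{-1}D$. It is integral over $S$, so it equals $\overline S$. This gives the first sentence of (1). As every maximal ideal of $S$ lies under one of $\overline S$, we also get $S=\bigcap S_P$. Since $D=RU(D)$ we may take $N\subseteq R$, and then $N\subseteq U(S)$ by integrality. Hence $\overline S=SU(D)$, and $U(\overline S)/U(S)$ is a quotient of the finite group $U(D)/U(R)$.

For (2), a nonzero element of valuation at least $\max\{3,v_P(I)\}$ lies in $R_P$. By Theorem \ref{rago} it is a product of two elements of $R_P$ of positive valuation, so it is reducible in $S_P$. If $P$ is principal, the same argument applies to all valuations at least $2$.

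For (3), let $d$ generate the given ideal. Choose $e\in D$ with $e\equiv a_P/d \pmod{ID_P}$ for all $P\in\mathcal P$ dividing $I$. Write $e=ru$ with $r\in R$ and $u\in U(D)$, and put $a=du$. Then $a_P/a$ has valuation $0$. It lies in $r+ID_P\subseteq S_P$ if $P\mid I$, and in $D_P=S_P$ otherwise. So $a_P/a\in U(S_P)$ for all $P\in\mathcal P$, and $a\in S$ by (1).
\end{proof}

We call $P$ \emph{exceptional} for $S$ if $S_P$ has an irreducible of valuation $3$. Such a prime is nonprincipal and satisfies $P^4\mid I$.

\begin{prop}\label{elast}
If $S$ is an overring of an HFD order, then $\rho(S)\in\{1,2,3\}$. If $S\subseteq D$ and $S$ has exactly $b$ exceptional primes, then $\rho(S)=1+\min\{b,2\}$.
\end{prop}

\begin{proof}
Let $\ell(x)$ be the length of a factorization of $x$ in the HFD $\overline S$. Thus $\ell(x)$ counts the prime ideal factors of $x\overline S$, with weight $1$ for principal primes and $\frac12$ for the others.

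Let $x\in\text{Irr}(S)$. Factor $x$ into irreducibles in each $S_P$ where it is a nonunit, and attach to each local factor $c$ the ideal $(P\overline S)^{v_P(c)}$. The product of all these ideals is $x\overline S$. No proper nonempty subproduct is principal, since Lemma \ref{basic}(3) would then give a proper nonunit divisor of $x$ in $\bigcap S_P=S$. As the class number is at most $2$, either there is just one local factor, or there are two and both have nonprincipal ideals. In both cases $\ell(x)\leq 3$ by Lemma \ref{basic}(2).

Let $\mu\leq 3$ be the maximum of $\ell$ on $\text{Irr}(S)$. Every factorization of an element $a$ of $S$ has length between $\ell(a)/\mu$ and $\ell(a)$, so $\rho(S)\leq\mu$. For the reverse inequality we argue as in \cite[Lemma 4.3]{Ra}. If $x\in\text{Irr}(S)$ and $\ell(x)=\mu$, then $x=ux_1\cdots x_\mu$ with $u\in U(\overline S)$, $x_j\in S$, and $\ell(x_j)=1$. Choose $n\geq1$ with $u^n\in U(S)$. Then $x^n$ has factorizations of lengths $n$ and $n\mu$ in $S$. Hence $\rho(S)=\mu$.

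Now suppose that $S\subseteq D$. If $x\in\text{Irr}(S)$ has one local factor, then $xD$ is a principal prime or the square of a nonprincipal prime, so $\ell(x)=1$. If it has two, then $xD=P^iQ^j$, where $i,j\in\{1,3\}$ are the valuations of the two factors, and $\ell(x)=(i+j)/2$. The case $xD=P^6$ does not occur. Indeed, if $\pi\in R$ generates $P^2$, then $x/\pi$ would lie in $P^4D_P\subseteq S_P$ and be a unit in every other localization, so $\pi$ would properly divide $x$ in $S$. It follows that $\mu\leq 1+\min\{b,2\}$.

Finally, suppose that $P$ is exceptional. Choose a nonprincipal prime $Q\neq P$, exceptional if possible, and put $j=3$ if $Q$ is exceptional and $j=1$ if not. Apply Lemma \ref{basic}(3) to irreducibles $a_P$ and $a_Q$ of valuations $3$ and $j$, and to $1$ at all other primes. The resulting element $a$ is irreducible, because in a proper factorization one factor would generate the nonprincipal ideal $P^3$. Since $\ell(a)=1+\min\{b,2\}$, we are done.
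\end{proof}

This yields the exact form of the squeeze theorem.

\begin{thm}\label{squeeze}
Let $R$ be an HFD order with conductor $I$, and let $t$ be the number of primes $P$ with $P^4\mid I$. The elasticities of the rings between $R$ and $D$ are exactly the integers from $1$ to $1+\min\{t,2\}$. In particular, every intermediate ring is an HFD if and only if $t=0$.
\end{thm}

\begin{proof}
An intermediate ring has at most $t$ exceptional primes. By Proposition \ref{elast}, it suffices to realize each set $\Sigma$ of primes with $P^4\mid I$ as the set of exceptional primes of such a ring. Put
\[
T=R+I\prod_{P\in\Sigma}P^{-1}.
\]
If $P\notin\Sigma$, then $T_P=R_P$, so $P$ is not exceptional. If $P\in\Sigma$, then $T_P=R_P+P^3D_P$ has maximal ideal $\mathfrak m+P^3D_P$, where $\mathfrak m$ is the maximal ideal of $R_P$. A product of two nonunits of $T_P$ therefore lies in $\mathfrak m^2+P^4D_P\subseteq R_P$. Hence each element of the nonempty set $P^3D_P\setminus R_P$ is an irreducible of $T_P$ of valuation $3$.
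\end{proof}

To see when $P^4\mid I$ is possible, we use the spaces of leading coefficients from \cite{Ka}. Let $k\subseteq L$ be the residue fields of $R_P$ and $D_P$, and fix $\pi\in R$ with $v_P(\pi)=1$. Let $W_i$ be the set of residues in $L$ of the elements $x/\pi^i$ with $x\in R_P\cap\pi^iD_P$. These are $k$-subspaces satisfying $k=W_0\subseteq W_1\subseteq\cdots$ and $W_i\cdot W_j\subseteq W_{i+j}$. Here $W_i\cdot W_j$ denotes the set of products, not its span.

\begin{prop}\label{six}
If $R$ is an HFD order and $P^4\mid I$, then $[L:k]\geq 6$.
\end{prop}

\begin{proof}
Since $v_P(I)=4$, we have $W_3\neq W_4=L$. Since all irreducibles of $R_P$ have valuation at most $2$, we also have
\[
W_3=W_1\cdot W_2 \quad\text{and}\quad L=W_2\cdot W_2 .
\]
Suppose first that $W_1=k$. Given $c\in D_P$, write $\pi^3+c\pi^4$ as a product of two elements of $R_P$ of valuations $1$ and $2$. After moving a unit of $R_P$ from one factor to the other, we get
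\[
\pi^3+c\pi^4=(\pi+\alpha)(\pi^2+\beta)
\]
with $\alpha,\beta\in R_P$, $v_P(\alpha)\geq2$, and $v_P(\beta)\geq 3$. So the residue of $c$ lies in $W_2+W_3=W_3$, contrary to $W_3\neq L$.

Thus there is some $y\in W_1\setminus k$, and for any such $y$ we have $1,y,y^2,y^3\in W_3$. This rules out $[L:k]\leq 3$. If $[L:k]=4$, it forces $W_1$ to be the quadratic extension $E$ of $k$. Then $W_3$ is a proper $E$-subspace containing $1$, so $W_2\subseteq W_3=E$, which contradicts $L=W_2\cdot W_2$. If $[L:k]=5$, then $W_3$ consists of the polynomials in $y$ of degree at most $3$. From $W_i+yW_i\subseteq W_{i+1}$ we see that the elements of $W_2$ and $W_1$ have degrees at most $2$ and $1$. An irreducible cubic polynomial in $y$ then lies in $W_3$ but not in $W_1\cdot W_2$, a contradiction.
\end{proof}

\begin{cor}\label{small}
Suppose that $[K:\Q]\leq 6$, or that $K/\Q$ is Galois of degree at most $11$. Then every order in $K$ containing an HFD order is an HFD.
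\end{cor}

\begin{proof}
In such a field, a prime of residue degree at least $6$ is generated by a rational prime. So $t=0$ by Theorem \ref{rago}(3) and Proposition \ref{six}.
\end{proof}

\section{Orders with Fourth Power Conductor}

We now show that there is no local obstruction in residue degree $6$. Let $P$ be an unramified prime of $D$ of residue degree $6$, lying over $p$. Put $k=\F_p$ and $L=D/P$, and let $F$ be the subfield of $L$ of order $p^3$. Choose $y,z\in D$ whose residues, denoted by the same letters, satisfy $y\in F\setminus k$ and $z\notin F$. We define the order
\begin{equation}\label{model}
A=\Z[py,\,p^2z]+P^4 .
\end{equation}
The elements $1,y,y^2,z,yz,y^2z$ form a basis of $D/P^4$ over $\Z/p^4\Z$, and $A/P^4$ is spanned by $1,\ py,\ p^2y^2,\ p^2z,\ p^3yz$. Every element of $D\setminus P$ has a power in $1+P^4$, so $A_P=A+P^4D_P$. With $\pi=p$, the spaces of leading coefficients of $A_P$ are therefore
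\[
W_1=k+ky,\qquad W_2=F+kz,\qquad W_3=F+W_1z,\qquad W_4=L .
\]
In particular, $A$ has conductor $P^4$.

\begin{lem}\label{plane}
For each nonzero $c\in F$ there is a nonzero $a\in W_1$ with $c\notin a^2W_1$.
\end{lem}

\begin{proof}
Suppose not. Taking $a=1$ and then $a=c$ gives $c,c^{-1}\in W_1$. Since $F$ has no element of degree $2$, it follows that $c\in k$. So for each $s\in k$ there is a polynomial $l_s$ of degree at most $1$ with $(y-s)^2l_s(y)=1$. Then $(X-s)^2l_s(X)-1$ is a nonzero constant multiple of the minimal polynomial $g$ of $y$, and hence $g'(s)=0$ for all $s\in k$. As $g'$ is nonzero of degree at most $2$, this forces $p=2$. But then $g'=X^2+g'(0)$ does not vanish at both $0$ and $1$.
\end{proof}

\begin{prop}\label{local}
Every irreducible of $A_P$ has valuation $1$ or $2$.
\end{prop}

\begin{proof}
Let $0\neq x\in A_P$. If $v_P(x)\geq5$, then $x=p(x/p)$ is a proper factorization. So let $v_P(x)=i+2$ with $i\in\{1,2\}$, and let $c\in W_{i+2}$ be the leading coefficient of $x$. We claim that there are $a\in W_i$ and $b\in W_2$ such that
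\begin{equation}\label{split}
c=ab\quad\text{and}\quad aW_3+bW_{i+1}=L .
\end{equation}

Suppose that $c\notin F$. Write $c=e+az$ with $e,a\in F$ and $a\neq 0$, and put $b=c/a\in F+z$. Then $b\in W_2$, and $a\in W_i$ for either value of $i$. Also $aW_3+bW_{i+1}\supseteq F+bF=L$.

Suppose that $c\in F$. Take $a\in W_1$ as in Lemma \ref{plane} and put $b=c/a\in F$. Then $b\notin aW_1$, and so
\[
aW_3+bW_{i+1}\supseteq aW_3+bW_2=F+(aW_1+kb)z=L .
\]
This proves the claim.

Choose $\alpha,\beta\in A_P$ of valuations $i$ and $2$ with leading coefficients $a$ and $b$, so that $v_P(x-\alpha\beta)\geq i+3$. By \eqref{split} there are $\alpha',\beta'\in A_P$, of valuations at least $i+1$ and $3$, with $x-\alpha\beta\equiv\alpha\beta'+\beta\alpha'\pmod{p^{i+4}D_P}$. Since $v_P(\alpha'\beta')\geq i+4$, we obtain
\[
\frac{x}{\alpha+\alpha'}\in\beta+\beta'+p^4D_P\subseteq A_P .
\]
Hence $x$ is reducible in $A_P$.
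\end{proof}

Passing to a global example requires enough units. For an order $B$ whose conductor is a prime power $P^e$, we put $G(B)=U(D/P^e)/U(B/P^e)$.

\begin{prop}\label{global}
Suppose that $|\text{Cl}(D)|=2$. Let $P_1,\dots,P_s$ be distinct primes, and for each $j$ let $A_j$ be either $\Z+P_j$ with $P_j$ of residue degree $2$, or an order \eqref{model} with $P=P_j$ nonprincipal. If $U(D)\to\prod G(A_j)$ is surjective, then $R=\bigcap A_j$ is an HFD, and its conductor is the product of the conductors of the $A_j$.
\end{prop}

\begin{proof}
Let $P_j^{e_j}$ be the conductor of $A_j$ and put $I=\prod P_j^{e_j}$. By the Chinese Remainder Theorem, $R/I=\prod A_j/P_j^{e_j}$. So $R$ has conductor $I$, and $R_{P_j}=(A_j)_{P_j}$. Condition (3) of Theorem \ref{rago} follows from Proposition \ref{local} when $e_j=4$. It also holds when $e_j=1$, since the maximal ideal of $R_{P_j}$ is then $P_jD_{P_j}$.

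Each $A_j$ contains an element of valuation $1$ at $P_j$, and any $x\in D$ is a unit times a power of that element modulo $P_j^{e_j}$. By surjectivity, there is $u\in U(D)$ with $u^{-1}x\in A_j$ for all $j$. Thus $D=RU(D)$, and Theorem \ref{rago} applies.
\end{proof}

A homomorphism to a finite abelian group $G$ is surjective if it is surjective onto $G/G^q$ for every prime $q$. To describe these quotients for the order \eqref{model}, let $\phi$ denote the Frobenius automorphism of $D/P^2$ and of $L$. Define the Fermat quotient $\delta\colon U(D/P^2)\to L$ by
\[
\phi(u)=u^p(1+p\,\delta(u)).
\]
This is a homomorphism which commutes with $\phi$ and satisfies $\delta(1+pc)=c^p$. Its kernel consists of the elements of order prime to $p$. The group $G=G(A)$ is the product of the cyclic group $L^*/k^*$ and a $p$-group. If $p$ is odd, then every element of $1+P^2$ is a $p$th power modulo $P^4$, so $\delta$ induces an isomorphism
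\begin{equation}\label{frattini}
G/G^p\cong L/(k+ky^p).
\end{equation}

\section{The Counterexamples}

We write $\zeta_n$ for a primitive $n$th root of unity. We will use the facts that $\Q(\zeta_{13})$ has class number $1$, and that $\Q(\zeta_{39})$ and $\Q(\zeta_{56})$ have class number $2$ (see \cite{Ma}). We begin with the example that needs the least computation.

\begin{thm}\label{twelve}
Let $\eta_j=\zeta_{13}^j+\zeta_{13}^{-j}$, and let $P$ be a prime over $2$ in the abelian field $K=\Q(\eta_1,\zeta_3)$ of degree $12$. Then
\[
R=\Z[2(\eta_1+\eta_5),\,4\zeta_3]+P^4
\]
is an HFD, and the intermediate ring $R+P^3$ has elasticity $2$.
\end{thm}

\begin{proof}
The prime $2$ is inert in $K_0=\Q(\eta_1)$ and splits in $K/K_0$. So $L=\F_{64}$ has the basis $\eta_1,\dots,\eta_6$, whose sum is $1$. The element $y=\eta_1+\eta_5$ is fixed by $\phi^3$, and $R$ has the form \eqref{model} with $z=\zeta_3$.

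The quadratic extension $\Q(\zeta_{39})/K$ is ramified over $13$, so $|\text{Cl}(D)|$ divides $2$. The class group of $\Q(\sqrt{-39})\subseteq K$ is cyclic of order $4$, generated by the prime $\mathfrak p$ under $P$. The relative norm $\mathfrak p^6$ of $P$ is therefore nonprincipal. Hence $P$ is nonprincipal and $|\text{Cl}(D)|=2$.

Let $H$ be the subgroup of $U(D/P^4)$ generated by $U(D)$ and $1+4\zeta_3\in R$. By Proposition \ref{global} and the proof of Theorem \ref{squeeze}, it suffices to show that $H$ is the whole group. The unit $\eta_1$ generates $L^*$, since in $L$ we have
\[
\eta_1^{9}=\eta_4+\eta_6\neq1\quad\text{and}\quad \eta_1^{21}=\eta_2+\eta_5+\eta_6\neq 1 .
\]
If $e$ is a unit of $K_0$ with $\delta(e)=0$, then $e$ is a square modulo $4$, so $K_0(\sqrt e)/K_0$ is unramified at all finite primes. Thus $\sqrt e\in\Q(\zeta_{13})$. As this field is ramified over $K_0$ at $13$, we get $\sqrt e\in K_0$. The units of $K_0$ modulo squares form a group of order $64$, so $\delta$ maps them onto $L$. Consequently $H$ maps onto $U(D/P^2)\cong L^*\times L$.

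Now $(1+2c)^2=1+4(c+c^2)$, the elements $c+c^2$ form the trace zero hyperplane of $L$, and $\zeta_3$ has trace $1$. So $H$ maps onto $U(D/P^3)$. Since $(1+4c)^2\equiv1+8c\pmod{16}$, we conclude that $H=U(D/P^4)$.
\end{proof}

By Corollary \ref{small}, the smallest degree in which a counterexample could exist is $7$. For this degree we use the polynomial
\[
f=X^7-2X^6+X^5-4X^4+4X^3-4X^2+4X-1,
\]
whose discriminant is $105860429$. Modulo $49$ we have $f\equiv(X-20)\,m$, where
\[
m=X^6+18X^5+18X^4+13X^3+19X^2+33X+27 .
\]
We write $[a_0,\dots,a_5]$ for the class of $a_0+a_1X+\dots+a_5X^5$ modulo $(7,m)$. Modulo $7$, the polynomial $m$ is squarefree and has no root, and neither $X^{7^3}=[3,1,6,6,0,5]$ nor $X^{7^4}=[6,3,1,5,1,5]$ equals $X$. So $m$ is irreducible modulo $7$. As $f(\pm1)\neq0$, it follows that $f$ is irreducible over $\Q$.

\begin{prop}\label{septic}
Let $K=\Q(\theta)$ with $f(\theta)=0$. Then $|\text{Cl}(D)|=2$, and $P=(7,m(\theta))$ is an unramified nonprincipal prime of residue degree $6$.
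\end{prop}

\begin{proof}
Since $7$ does not divide the discriminant of $f$, the ideal $P$ is an unramified prime of residue degree $6$. The elements $\theta$ and $\theta-1$ are units because $f(0)=f(1)=-1$. The coefficients of $f$ alternate in sign, so its real roots are positive. There are at least three of them, because $f(\frac12)>0$. The equation $f(\theta)=0$ can be written as
\[
\theta^5(\theta-1)^2=1+4\beta,\qquad \beta=\theta(\theta-1)(\theta^2+1).
\]
So $K(\sqrt\theta)$ is generated by a root of $X^2-X-\beta$, whose discriminant is a totally positive unit. Hence $K(\sqrt\theta)/K$ is unramified at all places. The norm of $\theta$ from $D/P$ to $\F_7$ is the nonsquare $m(0)=-1$, so this extension is quadratic and $P$ is inert in it. By class field theory, $|\text{Cl}(D)|$ is even and $P$ is nonprincipal.

For an upper bound we use the unconditional discriminant inequality of Odlyzko and Poitou (\cite{Poi}, \cite[Section 2]{Od}), with the test function $g(x)/\cosh(x/2)$ for $g(x)=e^{-x^2/20}$. For a field of degree $n$ and discriminant $d$ with $\tau n$ real places, it reads
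\[
\frac{\log|d|}{n}\geq\gamma+\log4\pi+\tau-\int_0^\infty(1-g)\Big(\frac1{\sinh x}+\frac{\tau}{2\cosh^2\frac x2}\Big)dx-\frac4n\int_0^\infty g\,dx,
\]
where $\gamma$ is Euler's constant. Since $1-g\leq x^2/20$, the right side is at least
\[
\gamma+\log4\pi+\tau-\frac1{20}\Big(\frac{7\zeta(3)}2+\frac{\pi^2\tau}3\Big)-\frac{4\sqrt{5\pi}}n .
\]
This exceeds $2.68$ when $n\geq28$ and $\tau\geq\frac37$. The Hilbert class field of $K$ has $\tau\geq\frac37$ and $\frac1n\log|d|\leq\frac17\log105860429<2.65$. Its degree is therefore less than $28$, and so $|\text{Cl}(D)|<4$.
\end{proof}

\begin{thm}\label{seven}
Let $K$ and $P$ be as in Proposition \ref{septic}. Then
\[
R=\Z[7(\theta^4+3\theta^3+\theta^2-2\theta+1),\,49\theta]+P^4
\]
is an HFD, and the intermediate ring $R+P^3$ has elasticity $2$. Thus $7$ is the least degree of a number field in which an HFD order has an intermediate ring that is not an HFD.
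\end{thm}

\begin{proof}
Put $y=\theta^4+3\theta^3+\theta^2-2\theta+1$. In $L$ we have $y^3=2$, so $y\in F\setminus k$ and $y^7=4y$. Thus $R$ has the form \eqref{model} with $z=\theta$. As before, it suffices to show that $U(D)$ maps onto $G/G^q$ for all primes $q$, where $G=G(R)$. We have $|L^*/k^*|=2^3\cdot3\cdot19\cdot43$.

The norm to $k$ is trivial on $k^*$ and sends $\theta-1$ to the primitive root $m(1)=3$. This settles $q=2$ and $q=3$. Next, put $v=\theta^{344}$ and $w=\theta^{342}$. In $L$ we find
\begin{align*}
v&=[5,6,4,4,0,1], & v^7&=[2,2,6,2,5,2],\\
w&=[2,0,3,5,3,3], & w^7&=[1,4,0,4,1,0].
\end{align*}
If $\theta$ were a $19$th power in $L$, then $v^{18}=1$, and so $v^7\in kv$. If it were a $43$rd power, then $w^8=1$, and so $w+w^7\in k$. Neither is the case, which settles $q=19$ and $q=43$.

For $q=7$ we need two more units. One is $\theta^2+1$, since $f(\sqrt{-1})=1$. The other is $h(\theta)$, where $h=X^4-2X^3+X^2-3X+1$. Indeed, we have
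\[
f=(X^3+X-1)h-X^4(X-2),\qquad h(0)=1,\qquad h(2)=-1,
\]
so the resultant of $f$ and $h$ is $\pm1$. In $D/P^2=(\Z/49\Z)[X]/(m)$, the element $\phi(\theta)$ is the root of $m$ congruent to $\theta^7$ modulo $7$. Here $m(\theta^7)=7\,[6,3,1,1,5,4]$, and $m'(\theta^7)$ has residue $[3,5,0,3,1,2]$. Newton's method gives $\phi(\theta)=\theta^7+7\,[0,4,3,4,4,4]$, and substitution yields the following values in $L$.
\[
\begin{array}{c|c|c|c}
u & u^7 & (\phi(u)-u^7)/7 & \delta(u)\\ \hline
\theta & [3,0,1,5,3,5] & [0,4,3,4,4,4] & [0,4,1,4,4,2]\\
\theta-1 & [2,0,1,5,3,5] & [1,5,1,0,5,4] & [3,6,3,6,1,1]\\
\theta^2+1 & [4,0,5,1,5,4] & [0,0,0,0,3,0] & [6,6,2,2,3,1]\\
h(\theta) & [0,5,3,1,1,5] & [6,5,6,3,0,0] & [0,3,5,3,0,6]
\end{array}
\]
Together with $1$, the entries of the last column form a basis of the hyperplane $a_1-a_2-a_3+a_4+2a_5=0$. This hyperplane does not contain $y=[1,5,1,3,1,0]$. By \eqref{frattini}, $U(D)$ maps onto $G/G^7$.
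\end{proof}

To reach elasticity $3$ we need two exceptional primes at once. From now on $K=\Q(\zeta_{56})$, $\xi=\zeta_7$, $y=\xi+\xi^{-1}$, and $z=\sqrt2$. Note that $y^3+y^2-2y-1=0$. Fix primes $P$ over $3$ and $Q$ over $5$. Both are unramified of residue degree $6$, and we let $A_1$ and $A_2$ be the corresponding orders \eqref{model}. The class group of $\Q(\sqrt{-14})\subseteq K$ is cyclic of order $4$, and each prime over $3$ or $5$ is a generator. Taking norms as in Theorem \ref{twelve}, we see that $P$ and $Q$ are nonprincipal.

\begin{prop}\label{two}
The map $U(D)\to G=G(A_1)\times G(A_2)$ is surjective.
\end{prop}

\begin{proof}
We use subscripts to distinguish objects attached to $P$ and to $Q$. The groups $L_P^*/\F_3^*$ and $L_Q^*/\F_5^*$ have orders $2^2\cdot7\cdot13$ and $2\cdot3^2\cdot7\cdot31$. Since $K$ is Galois, $\delta(U(D))$ is stable under $\phi$ at both primes. For a root of unity $\zeta\neq1$ in $K$, the binomial theorem gives
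\begin{equation}\label{log}
\delta(1-\zeta)=(1-\zeta)^{-p}\sum_{j=1}^{p-1}\zeta^j/j .
\end{equation}
Let $\alpha=\xi+\xi^2+\xi^4$. It is a root of $X^2+X+2$, which is a primitive polynomial modulo both $3$ and $5$. Choose a primitive eighth root of unity $\epsilon\equiv\alpha\pmod P$ and a primitive fourth root of unity $i\equiv2\pmod Q$. The norm of the unit $u=1-i\xi$ from $L_Q$ to $\F_{25}$ is $2+i+(1-i)\alpha=-1-\alpha$, the other root of $X^2+X+2$. So $u$ is neither a square nor a cube modulo $Q$. We now treat each quotient $G/G^q$.

For $q=13$ and $q=31$ the unit $y$ suffices, since $F_P^*/\F_3^*$ and $F_Q^*/\F_5^*$ have these prime orders.

For $q=2$, note that $\epsilon$ is a nonsquare modulo both primes. The unit $1+\sqrt2$ has norm $-1$ to the prime field, so it is a square modulo $Q$ but not modulo $P$.

For $q=7$, note that $\xi$ is not a seventh power modulo $P$. The unit $\xi^3u$ is one, since $(\xi^3u)^{26}=i$ in $L_P$. It remains to see that $\xi^3u$ is not a seventh power modulo $Q$. In $L_Q$ the element $w=(\xi^3u)^{124}=(\xi-i)/(1-i\xi)$ satisfies $w+w^{-1}=-1/y$, and $-1/y$ has minimal polynomial $X^3-2X^2-X+1$. If $\xi^3u$ were a seventh power, then $w^{18}=1$. In that case $w+w^{-1}$ would lie in $\F_5$ or be a root of $X^3-3X\pm1$, a contradiction.

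For $q=5$, equation \eqref{log} gives
\[
\delta_Q(u)=2(1+\xi-\xi^2+\xi^3)=-2(1+\phi+\phi^2+2\phi^3)(\xi^5).
\]
The conjugates of $\xi^5$ form a basis of $L_Q$, and $\gcd(1+X+X^2+2X^3,\,X^6-1)=X-1$ over $\F_5$. So the conjugates of $\delta_Q(u)$ span the trace zero hyperplane. As $1$ has nonzero trace, \eqref{frattini} settles this case.

For $q=3$ we have
\[
G/G^3\cong L_P/(\F_3+\F_3y^3)\times L_Q^*/(L_Q^*)^3 .
\]
The unit $y$ is a cube modulo $Q$, because $|F_Q^*|=124$. Also $\delta_P(y)=-y^{-2}=1+y-y^2$ lies in $F_P$ but not in $\F_3+\F_3y^3$. Since $\phi_P^3(u)=i\xi^{-1}u$, we have $\delta_P(u)\in F_P$. Hence $y$ and $u$ generate the kernel of $G/G^3\to L_P/F_P$.

Finally, put $s=(1-\epsilon\xi)^{-1}\in U(D)$. By \eqref{log}, $\delta_P(1-\epsilon\xi)=s^2-s$. The minimal polynomial of $\xi$ over $\F_9$ is $X^3-\alpha X^2-(1+\alpha)X-1$, so that of $s$ is $X^3-X^2+(1+\alpha)X-\alpha$. Therefore
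\[
(\phi^2-1)^2(s^2-s)=\text{Tr}_{L_P/\F_9}(s^2-s)=1+\alpha\notin F_P .
\]
As an $\F_3[\phi]$-module, $L_P/F_P$ is isomorphic to $\F_3[X]/(X+1)^3$. So $s^2-s$ generates it, and the proof is complete.
\end{proof}

It follows that $A_1\cap A_2$ is an HFD with conductor $P^4Q^4$. To obtain infinitely many examples we put one more prime into the conductor. We find it by the method of Gupta and Murty \cite{GM}; compare Pollack's proof \cite{Pol} that there are infinitely many half-factorial real quadratic orders.

\begin{thm}\label{three}
There are infinitely many HFD orders in $\Q(\zeta_{56})$ that have an intermediate ring of elasticity $3$.
\end{thm}

\begin{proof}
Let $x$ be large. By the Bombieri--Vinogradov theorem, the numbers $(r+1)/2$ with $r\leq x$ prime and $r\equiv29\pmod{56}$ have level of distribution $x^{c}$ for every $c<\frac12$. They are all prime to $14$. Since $\frac15<\frac14$, the lower bound linear sieve \cite[Chapter 8]{HR} gives $\gg x/(\log x)^2$ such primes $r$ for which $(r+1)/2$ has no prime factor below $x^{1/5}$. For each of them, choose a prime $M$ over $r$. It has residue degree $2$, so $G_M=G(\Z+M)$ is cyclic of order $r+1$.

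Let $G$, $\epsilon$, and $u$ be as in Proposition \ref{two} and its proof. As $r\equiv5\pmod8$ and $r\equiv1\pmod{28}$, the unit $\epsilon$ is a nonsquare modulo $M$, while $1+\sqrt2$ and $u$ are squares. The last two units generate $G/G^2$. Hence $U(D)$ maps onto $G\times G_M$ modulo squares. The odd parts of $|G|$ and $|G_M|$ are coprime, so $U(D)$ maps onto $G\times G_M$ provided that it maps onto $G_M$.

Suppose that it does not. Then its image in $G_M$ has odd index greater than $1$, and so has order at most $Y=2x^{4/5}$. Let $\sigma$ generate $\text{Gal}(K/\Q(\zeta_{28}))$. The two fields have unit ranks $11$ and $5$, so we can fix six multiplicatively independent units $e_j=\sigma(u_j)/u_j$ with $u_j\in U(D)$. Since $e_j\equiv u_j^{r-1}\pmod M$, they generate a group of order at most $Y$ modulo $M$. By the pigeonhole principle, $M$ contains one of the nonzero elements
\[
e_1^{n_1}\cdots e_6^{n_6}-1,\qquad 0<\max|n_j|\leq Y^{1/6}.
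\]
There are $O(Y)$ such elements, and the norm of each has $O(Y^{1/6})$ prime factors. So this happens for only $O(Y^{7/6})=O(x^{14/15})$ of our primes $r$.

Thus $U(D)$ maps onto $G\times G_M$ for infinitely many $M$. For each of these, Proposition \ref{global} shows that $A_1\cap A_2\cap(\Z+M)$ is an HFD with conductor $P^4Q^4M$. By Theorem \ref{squeeze}, it has an intermediate ring of elasticity $3$.
\end{proof}

\end{document}
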